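# Localization length of random network models at every strength of geometric disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klümper, Nuding and Sedrakyan (Phys. Rev. B 100, 140201 (2019)) simulated a $U(1)$ network whose nodes are opened in either direction with probability $p$. They found a localization length index that varies with $p$ and expected it to be infinite at $p=1/2$. Here we prove that, for all $0\le p<1/2$ and all energies $x$, the Lyapunov exponent of this model obeys
$$(|x|-x_0)\,\mu_p\le\gamma\le\mu_p\log(2\cosh x).$$
The constant $x_0$ does not depend on $p$, and $\mu_p$ is a classical first-passage constant, which we show to be of the order of the inverse percolation length. The energy dependence therefore disappears at $p=1/2$ through a prefactor. We also prove that at fixed width and $p>0$ the Lyapunov exponent diverges when the regularization of the open nodes is removed. The index $\nu$ itself is not determined.

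## Introduction

The standard description of plateau transitions in the integer quantum Hall effect is the Chalker–Coddington (CC) network [1]. Its localization length index is $\nu\approx2.6$ [2], while experiment gives $2.38\pm0.06$ [3]. Gruzberg, Klümper, Nuding and Sedrakyan [4] attributed the difference to the irregular geometry of real equipotential lines. They modeled it by making each node fully transmitting with probability $p$ and fully reflecting with the same probability.

In Ref. [5] this probability was varied. The fitted index fell from $2.57$ at $p=0$ to $2.37$ at $p=1/3$ and then rose to $3.28$ at $p=0.4$. The data were read as a line of distinct critical points. The line was expected to end with $\nu=\infty$ at $p=1/2$, because nothing can depend on the energy there. Later work found $\nu=2.398\pm0.006$ at $p=1/3$ with scattering matrices [6] and proposed a modified Harris criterion [7].

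These results on the $p$ dependence are numerical. Exact exponents are available for spin quantum Hall networks, through a mapping to percolation that does not apply to $U(1)$ phases [8]. For $U(1)$ phases the closest rigorous work is that of Asch, Bourget and Joye [9], who treat $p=0$. They compute the mean of the Lyapunov exponents and prove localization for sufficiently weak tunneling. For $p$ near $1/2$ tunneling is not weak at any energy, since perfectly transmitting nodes form clusters of diverging size.

There are also two relevant heuristic pictures. Polyakov suggested that a broad distribution of saddle points yields an effective network whose spacing is the percolation length, and simulations support this [10]. Mil'nikov and Sokolov estimated decay rates by counting one tunneling event per percolation length [11].

We prove a quantitative form of these pictures for the model of Ref. [5], with all interference and resonances included. The bounds are uniform on the whole range $0\le p<1/2$.

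## Construction and analysis of random networks

Take the square lattice on the cylinder $\mathbb Z\times\mathbb Z_M$, with $M\ge4$. The *nodes* of the network are the edges of this lattice, drawn at their midpoints. There is one *link* for each incident pair of a site and a face. It joins the two nodes at that corner, runs counterclockwise around its site, and carries an independent uniform phase $z$.

Each node $v$ has a unitary $2\times2$ scattering matrix. A wave continues around the same site with an amplitude of modulus $r_v$, and around the same face with modulus $t_v$, where $r_v^2+t_v^2=1$. The nodes are independent and of three types:

- *contracted*, with probability $p$ and $r_v=\varepsilon$;
- *deleted*, with probability $p$ and $t_v=\varepsilon$;
- *regular*, with probability $q=1-2p$ and amplitudes $t=(1+e^{2x})^{-1/2}$, $r=(1+e^{-2x})^{-1/2}$.

Here $\varepsilon>0$ is the regularization used in Ref. [5].

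A sample of length $L$ has site columns $0,\dots,L$, with no vertical edges in the two end columns. The links of these two columns are the leads. Let $\tau_L$ be the $M\times M$ transmission matrix. Its singular values are $1/\cosh\lambda_i$, where $e^{\pm\lambda_i}$ are those of the transfer matrix [12]. The smallest Lyapunov exponent, normalized as in Ref. [5], is therefore
$$\gamma_M=-\lim_{L\to\infty}L^{-1}\log\|\tau_L\|\qquad\text{almost surely.}$$
Exchanging sites and faces shows that $\gamma_M$ is even in $x$. We write $\gamma(p,x)$ for any limit point of $\gamma_M$ as first $M\to\infty$ and then $\varepsilon\to0$.

We compare $\gamma$ with first-passage percolation. Give the edges of $\mathbb Z^2$ independent, identically distributed weights $w\ge0$. The passage time between two sets is the least total weight of a path joining them. We use two known facts.

**(T1)** For bounded weights, the passage time from the origin to $(L,0)$, or to column $L$, divided by $L$, tends almost surely to a constant $\mu[w]$. The corresponding constant $\mu^{(m)}[w]$ for paths confined to a rectangle with $m$ rows is a limit also in mean, and it tends to $\mu[w]$ as $m\to\infty$ [13].

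**(T2)** The constant $\mu$ extends to laws on $[0,\infty]$ that give finite values probability greater than $1/2$. It is continuous under weak convergence of such laws (Ref. [14], Theorem 1.2).

Let $\mu_p$ be the constant for weights $0,1,\infty$ on contracted, regular and deleted nodes. It is the least number of regular nodes per unit length on a path that avoids deleted nodes.

Let $\ell=\ell(p)$ be Kesten's percolation length [15]. This is the least $n\ge1$ for which bond percolation of density $p$ crosses an $n\times n$ square with probability below a fixed small constant. It diverges as $p\to1/2$.

Throughout, $c$, $C$ and their indexed versions are positive constants independent of all parameters, unless arguments are displayed.

**Theorem.** *There is a constant $x_0$ such that, for all $0\le p<1/2$ and all real $x$,*
$$(|x|-x_0)\,\mu_p\;\le\;\gamma(p,x)\;\le\;\mu_p\log(2\cosh x),\tag{1}$$
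$$c/\ell(p)\;\le\;\mu_p\;\le\;C/\ell(p).\tag{2}$$
*Moreover, for every $M\ge4$ and every $x$,*
$$M\gamma_M\;\ge\;\varrho_M\log\frac1{64M^4\varepsilon},\tag{3}$$
*where $\varrho_M$ depends only on $p$ and $M$. It satisfies $\varrho_M\ge p^M$, and $\varrho_M\ge c\,e^{-CM/\ell}$ if $p\ge1/4$.*

We derive (1) and (3) from three lemmas. The lemmas and (2) are proved in the Supplemental Material. The first two hold for arbitrary fixed node amplitudes, and $\mathbb E_z$ denotes the average over phases.

**Lemma 1.** *Let $m=\lfloor M/2\rfloor$. Let $P$ be a self-avoiding path of the sample from $(0,0)$ to $(L,0)$ at heights $0,\dots,m-1$. Let $P^*$ be a self-avoiding dual path from $(\frac12,-\frac12)$ to $(L-\frac12,-\frac12)$ at heights $-\frac12,\dots,-m+\frac12$. Then*
$$\mathbb E_z\log\|\tau_L\|\ge\sum_{v\in P}\log t_v+\sum_{v\in P^*}\log r_v .$$

The two paths act as the walls of a chiral channel. Nothing between the walls enters the bound.

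For the opposite inequality, partition the sites into *cells* so that each end column lies within one cell. A *chain* is a sequence of nodes $v_1,\dots,v_k$, where $v_i$ joins cells $V_{i-1}$ and $V_i$. The cells $V_0,\dots,V_k$ must be distinct, with column $0$ in $V_0$ and column $L$ in $V_k$. If one cell contains both columns, the only chain is the empty one.

**Lemma 2.** *For any partition chosen independently of the phases,*
$$\mathbb E_z\|\tau_L\|^{1/2}\le4M^2\sum_{\text{chains }\pi}\ \prod_{v\in\pi}4\sqrt{t_v}.$$

Now take as cells the clusters of contracted edges, merging those that meet the same end column. Near $p=1/2$ a cell can touch a very large number of regular nodes. The next lemma shows that the sum over chains nevertheless converges uniformly in $p$.

**Lemma 3.** *Give regular and deleted nodes weights $\kappa_v=\kappa_{\rm r}\ge0$ and $\kappa_v=\kappa_{\rm d}\ge0$, and put $Z_L=\sum_\pi\prod_{v\in\pi}\kappa_v$. There is $c_0\in(0,1)$ such that $q\kappa_{\rm r}+p\kappa_{\rm d}\le c_0q$ implies*
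$$\mathbb E Z_L\le C(M,p)\,e^{-cL/\ell}.$$

*Upper bound in (1).* In Lemma 1 choose the best paths for the given node types. Since $-\log\|\tau_L\|\ge0$, Fatou's lemma gives
$$\gamma_M\le\mu^{(m)}[-\log t_v]+\mu^{(m)}[-\log r_v].$$
Let $M\to\infty$ using (T1), and then $\varepsilon\to0$ using (T2). The right side tends to $\mu_p\log(1/t)+\mu_p\log(1/r)=\mu_p\log(2\cosh x)$.

*Lower bound in (1).* Set $x_0=2\log(6/c_0)$. We may assume $x>x_0$ and $\varepsilon<q^2e^{-x_0}$. On contracted, regular and deleted nodes respectively, put
$$w_v=0,\qquad w_v=x-x_0,\qquad w_v=\log(q^2/\varepsilon)-x_0 .$$
Let $\kappa_v=4(t_ve^{w_v})^{1/2}$. Since $t\le e^{-x}$, we have $q\kappa_{\rm r}+p\kappa_{\rm d}\le6qe^{-x_0/2}=c_0q$.

Let $T_L$ be the passage time between the ends of the sample. Every chain has total weight at least $T_L$, so Lemma 2 gives
$$\mathbb E\big(e^{T_L}\|\tau_L\|\big)^{1/2}\le4M^2\,\mathbb EZ_L .$$
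This is summable in $L$ by Lemma 3. Hence almost surely $\|\tau_L\|\le e^{-T_L}$ for all large $L$.

To compare $T_L$ with the plane, lift the $M$ sites of column $0$ to $\mathbb Z^2$ and grow the shortest-path tree from them on the cylinder. Lift each new site along its tree edge. When a site is added, reveal its unexamined edges and copy their weights to the corresponding edges at its lift. Distinct edges have distinct lifts, so the planar weights can be completed to an independent field. The optimal path lifts to a planar path of the same weight.

Thus $T_L$ stochastically dominates the planar passage time from $M$ fixed sites to column $L$. By (T1), $\gamma_M\ge\mu[w]$ for every $M$. By (T2), $\mu[w]\to(x-x_0)\mu_p$ as $\varepsilon\to0$.

*Proof of (3).* Cut the sample into segments of $M$ columns of faces. A *ring* is a simple dual circuit that winds around the cylinder and crosses only deleted edges. Let $\varrho_M$ be the probability that a segment contains one. A straight ring gives $\varrho_M\ge p^M$.

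A ring can also be assembled from $C(1+M/\ell)$ rectangle crossings at scale $\min(\ell,\lfloor M/4\rfloor)$. For $p\ge1/4$ each has probability at least $c$ by (P1) below. The Harris–FKG inequality then gives $\varrho_M\ge ce^{-CM/\ell}$.

Choose one ring in each segment that has one. Their number $J$ satisfies $J/L\to\varrho_M/M$. Apply Lemma 2 with the $J+1$ regions separated by the rings as cells. A chain takes one node from each ring, and a ring has at most $2M^2$ nodes. Hence
$$\mathbb E_z\|\tau_L\|^{1/2}\le4M^2\big(8M^2\sqrt\varepsilon\big)^J .$$
Markov's inequality and the Borel–Cantelli lemma give (3). ∎

## Results and summary

We have shown that
$$\gamma(p,x)=\mu_p\,\big(|x|+O(1)\big),$$
with an error bounded uniformly in both $p$ and $x$. The Lyapunov exponent is positive outside an energy window that does not widen as $p\to1/2$. For $|x|\ge2x_0$ the localization length $1/\gamma$ lies between two constant multiples of $\ell(p)/|x|$. If the four-arm exponent has its expected value $5/4$, which is proved on the triangular lattice [16], then $\ell=(1-2p)^{-4/3+o(1)}$. The proofs do not use this value.

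The argument for $\nu=\infty$ in Ref. [5] is therefore not valid. The $x$ dependence of $\gamma$ vanishes at $p=1/2$ because $\mu_p\to0$, whatever $\nu$ does. It survives in $\gamma/\mu_p$, which stays between two fixed curves.

Inequality (3) holds at $x=0$ as well. For every $p>0$ and every width, the quantity $M\gamma_M$ fitted in Ref. [5] tends to infinity as $\varepsilon\to0$. For $p\ge1/4$ the coefficient of $\log(1/\varepsilon)$ can be small only if $M\gg\ell$. At $\varepsilon=0$, the setting of Ref. [6], a single ring makes the transmission exactly zero. A fixed range of widths thus cannot remain in the scaling regime as $p\to1/2$.

The theorem does not decide whether $\nu$ depends on $p$. The lower bound in (1) gives no information for $|x|\le x_0$, where $\nu$ is defined. We also have not shown that the crossover at $M\sim\ell$ accounts for the particular values fitted in Ref. [5].

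# SUPPLEMENTAL MATERIAL

## The average over phases

Let $A$ be the matrix indexed by all links of the sample, leads included, with $A_{fe}=z_fS_{fe}$. Here $S_{fe}$ is the scattering amplitude if $e$ ends at the node where $f$ starts, and zero otherwise. The matrix $A$ is a contraction.

The entries of $\tau_L$ are the elements $G_{ba}$ of $G=(1-A)^{-1}$, with $a$ incoming on the left and $b$ outgoing on the right. Every principal minor of $1-A$ is a polynomial in the phases with constant term $1$, so it is almost surely nonzero.

*Proof of Lemma 1.* Let $D=\det(1-A)$. Multiply all phases by a common phase and apply Jensen's formula. Since $A$ has no eigenvalue outside the unit disc, $\mathbb E_z\log|D|=0$.

The cofactor $DG_{ba}$ has degree at most one in each phase. The average of $\log|u+u'z|$ over $|z|=1$ is $\log\max(|u|,|u'|)$. Applying this to one phase after another gives Mahler's inequality [17] in the form
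$$\mathbb E_z\log|G_{ba}|\ge\log|\text{any coefficient of }DG_{ba}|.\tag{S1}$$

Let $\Sigma$ be a set of links containing $a$ and $b$. By expansion in minors, the coefficient of $\prod_{f\in\Sigma\setminus a}z_f$ is, up to sign, the minor of $S$ with rows $\Sigma\setminus a$ and columns $\Sigma\setminus b$.

Join the left ends of $P$ and $P^*$ by a straight segment, and likewise the right ends. This gives a simple contractible closed curve. It crosses exactly two links, an incoming lead $a$ and an outgoing lead $b$. All other leads lie outside it. Let $\Sigma$ consist of $a$, $b$ and the links inside the curve.

The minor now factorizes over the nodes:

- At a node off the curve, $\Sigma$ contains all four links or none. The factor has modulus $1$ by unitarity.
- At a node on $P$, it contains the incoming and the outgoing link of one face. The factor has modulus $t_v$.
- At a node on $P^*$, it contains the incoming and the outgoing link of one site. The factor has modulus $r_v$.

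The lemma follows from (S1) and $\|\tau_L\|\ge|G_{ba}|$. ∎

*Proof of Lemma 2.* We apply the self-avoiding form of the fractional moment method [18] to whole cells. For a union $\Lambda$ of cells, let $A_\Lambda$ be the restriction of $A$ to links whose sites lie in $\Lambda$, and let $G^\Lambda=(1-A_\Lambda)^{-1}$. We first show that for links $e,f$ of one cell $V\subset\Lambda$,
$$\mathbb E_V|G^\Lambda_{fe}|^{1/2}\le4,\tag{S2}$$
where only the phases in $V$ are averaged.

Multiply these phases by $\zeta$, with $|\zeta|\le1$. For a unit vector $u$ supported on the links of $V$, put $h(\zeta)=\langle u,G^\Lambda u\rangle$. This function is rational, and $\operatorname{Re}h\ge0$ because $A_\Lambda$ remains a contraction. Hence $h$ has no pole in the open disc. At $\zeta=0$ the rows of $A_\Lambda$ belonging to $V$ vanish, so $h(0)=1$.

We have $|h|^{1/2}\le\sqrt2\operatorname{Re}h^{1/2}$. The mean value property and Fatou's lemma therefore bound the average of $|h|^{1/2}$ over $|\zeta|=1$ by $\sqrt2$. By polarization, an off-diagonal element is a combination of four such functions with coefficients of modulus $1/2$. This gives (S2).

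Now let $a$ belong to $V$ and $b$ to $\Lambda'=\Lambda\setminus V$. The resolvent identity reads
$$G^\Lambda_{ba}=\sum_vG^{\Lambda'}_{b\,f(v)}\,A_{f(v)e(v)}\,G^\Lambda_{e(v)\,a}.$$
The sum runs over nodes joining $V$ to $\Lambda'$. The link $e(v)$ of $V$ ends at $v$, the link $f(v)$ of $\Lambda'$ starts there, and $|A_{f(v)e(v)}|=t_v$. Since $G^{\Lambda'}$ does not depend on the phases in $V$, (S2) gives
$$\mathbb E_z|G^\Lambda_{ba}|^{1/2}\le\sum_v4\sqrt{t_v}\;\mathbb E_z|G^{\Lambda'}_{b\,f(v)}|^{1/2}.$$
Iterate until the cell of $b$ is reached, and use (S2) once more. Finally, $\|\tau_L\|^{1/2}\le\sum_{a,b}|G_{ba}|^{1/2}$, and this sum has $M^2$ terms. ∎

## The number of pivotal edges

From now on contracted edges are called *open* and all others *closed*. Distances are taken in the maximum norm.

Let $\alpha_p(\rho,R)$ be the probability that the square annulus with radii $\rho<R$ is crossed by two distinct open clusters of the annulus. This is the alternating four-arm event. Put $\alpha(R)=\alpha_{1/2}(1,R)$, with $\alpha(R)=1$ for $R\le1$. The function $\alpha$ is nonincreasing. We use the following standard results of near-critical percolation [15].

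**(P1)** For $1/4\le p<1/2$ and $n\le\ell$, a $3n\times n$ rectangle has a lengthwise open crossing with probability at least $c$. Closed dual crossings satisfy this bound for all $n$.

**(P2)** For $p<1/2$, a box of side $\ell$ is joined to distance $k\ell$ by an open path with probability at most $Ce^{-ck}$.

**(P3)** For $1/4\le p<1/2$ and $1\le\rho<R\le\ell$, we have $\alpha_p(\rho,R)\le C\alpha(R)/\alpha(\rho)$. For the same $p$, $q\,\ell^2\alpha(\ell)\le C$.

**(P4)** There is $\eta>0$ such that $\alpha(R)/\alpha(\rho)\ge c(\rho/R)^{2-\eta}$ for all $1\le\rho\le R$.

Locate each edge at its left or lower endpoint. Call it *$n$-important* if, in the square of radius $n$ about that point and with the edge removed, its endpoints lie in distinct open clusters that both reach the boundary.

**Lemma 4.** *Let $1/4\le p<1/2$, and let $n\le\ell$ be a power of $2$. Let $Y$ be the number of $n$-important edges located in a box of $n\times n$ sites. Then*
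$$\mathbb E(1+\lambda)^Y\le2\qquad\text{for }0\le\lambda\le c_1q\,(\ell/n)^\eta .$$

Related moment bounds appear in Ref. [19]. The spanning-tree idea follows Kiss's treatment of one-arm events.

*Proof.* Fix $k$ edges in the box and a minimal spanning tree on their locations. For $0\le j\le\log_2n$, remove the tree bonds longer than $2^j$ and call the remaining components the *classes* of level $j$. Distinct classes of level $j$ are more than $2^j$ apart. At most $2k-1$ different sets occur as classes.

Suppose $B$ is a class exactly at the levels $i_B,\dots,j_B$, and let $D_B$ be the total length of its tree bonds. About one point of $B$, draw the annulus with radii
$$\rho_B=D_B+2^{i_B},\qquad R_B=2^{j_B-1},$$
and discard it if $\rho_B\ge R_B$.

These annuli are disjoint. If $B'\subsetneq B$, then $j_{B'}<i_B$, so the annulus of $B'$ lies in the hole of that of $B$. If $B$ and $B'$ are disjoint, their distance exceeds $2^{\max(j_B,j_{B'})}\ge R_B+R_{B'}$.

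If all $k$ edges are important, each annulus has the four-arm event. By (P3) and (P4), its probability is at most
$$C\frac{\alpha(R_B)}{\alpha(\rho_B)}\le C\big(1+D_B2^{-i_B}\big)^2\,\frac{\alpha(2^{j_B+1})}{\alpha(2^{i_B})}.\tag{S3}$$
For a discarded annulus the left side is at least $1$, so we may multiply (S3) over all classes.

The classes containing a given tree bond $e$ have distinct values of $i_B$, all with $2^{i_B}\ge|e|$. Hence $\sum_BD_B2^{-i_B}\le2k$, and the squared factors contribute at most $e^{4k}$.

The number of classes of level $j$ is $n_j=1+\#\{e:|e|>2^j\}$. The remaining factors therefore telescope:
$$\prod_j\left[\frac{\alpha(2^{j+1})}{\alpha(2^j)}\right]^{n_j}\le\alpha(n)\prod_e\alpha(|e|).$$

Sum over the positions of the edges and over all labeled trees, of which there are at most $k^k$, and divide by $k!$. By (P4), $\sum_{|y|\le n}\alpha(|y|)\le Cn^2\alpha(n)$. We obtain
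$$\mathbb E\binom Yk\le\big(Cn^2\alpha(n)\big)^k .$$
By (P3) and (P4), $n^2\alpha(n)\le C(n/\ell)^\eta/q$. Summing the binomial series proves the lemma. ∎

## The sum over chains

*Proof of Lemma 3.* Put $\beta=q\kappa_{\rm r}+p\kappa_{\rm d}$.

First let $p\le1/4$. Complete each chain by open edges to a self-avoiding path between the ends. This gives $\mathbb EZ_L\le M\sum_{k\ge L}3^k(p+\beta)^k$, which proves the claim if $c_0\le1/20$. From now on $p\ge1/4$.

*Reduction to pivotal edges.* If the edges of a chain are opened, the ends become connected and each of these edges is pivotal for the connection. Given that a set of edges is closed, whether it forms a chain depends only on the other edges. Opening the set replaces the mean weight $\beta$ of each of its edges by the probability $p$. Summing over sets gives
$$\mathbb EZ_L\le\mathbb E\big[(1+\lambda)^N;\ \text{the ends are connected}\big],\qquad\lambda=\beta/p\le4c_0q,\tag{S4}$$
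where $N$ is the number of open pivotal edges.

Extend the percolation to the infinite cylinder. Let $n$ be the largest power of $2$ not exceeding $\min(\ell,M/4)$. A pivotal edge farther than $n$ from both ends is $n$-important. An $n\times n$ box together with its $n$-neighborhood embeds in the plane, so Lemma 4 applies to it.

*Blocks.* Fix a large integer $K$ and divide the cylinder into blocks as follows.

- If $M\ge10K\ell$, put $R=K\ell$. A block has $R$ columns and between $R$ and $2R$ rows.
- If $M<10K\ell$, put $R=KM$. A block has $R$ columns and all $M$ rows.

In both cases $n\le R\le10K^2\ell$, and a block is covered by at most $g=g(K)$ boxes of side $n$.

Call a block *active* if one of its sites is joined to distance $R$ by an open path. This has probability at most $CK^2e^{-cK}$. In the first case this follows from (P2). In the second case the path must traverse $K-2$ consecutive segments of length $M$, which can be chosen in at most $CK$ ways. By (P1) and the Harris–FKG inequality, each segment independently contains a closed dual circuit around the cylinder with probability at least $c$.

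Let $Y_Q$ count the important edges in a block $Q$, and put
$$W_Q=\mathbf 1_{\{Q\text{ active}\}}(1+\lambda)^{Y_Q}.$$
This variable depends only on the $3\times3$ array of blocks around $Q$. The blocks can therefore be divided into $25$ families, within each of which the $W_Q$ are independent. Hölder's inequality gives, for any set $\mathcal Q$ of blocks,
$$\mathbb E\prod_{Q\in\mathcal Q}W_Q\le\prod_{Q\in\mathcal Q}\|W_Q\|_{25},\qquad
\|W_Q\|_{25}^{50}\le\mathbb P(Q\text{ active})\;\mathbb E(1+\lambda)^{50gY}.$$

Choose $K$ so that $2\,\mathbb P(Q\text{ active})\le32^{-50}$. Then choose $c_0$ so small that $(1+4c_0q)^{50g}-1\le c_1q$ for all $q\le1$. Lemma 4 now gives $\|W_Q\|_{25}\le1/32$.

*Summation.* Let $L\ge2R$. An open crossing contains every pivotal edge. The blocks it visits are all active, and they form a connected set of $k\ge L/R$ blocks that meets the left end. There are at most $M16^k$ such sets of size $k$. The pivotal edges within distance $n$ of the ends contribute a factor $C(M,p)$. Hence (S4) is at most
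$$C(M,p)\sum_{k\ge L/R}16^k\,32^{-k}\le C(M,p)\,e^{-cL/\ell}.$$
Smaller values of $L$ are absorbed into the constant. ∎

## Evaluation of the time constant

It remains to prove (2). The comparison with the inverse correlation length for weights $0$ and $1$ goes back to Ref. [20]. Our upper bound needs an additional argument, because almost half of the edges are forbidden.

*Lower bound.* Put $s=\log(2/c_0)$. Give contracted, regular and deleted edges the weights $w=0,\,s,\,E$, and let $\kappa_v=e^{-w_v}$. For large $E$, Lemma 3 applies. An optimal path can be reduced to a chain without increasing its weight, so $e^{-T_L}\le Z_L$. Jensen's inequality gives $\mathbb ET_L\ge cL/\ell-C(M,p)$.

A rectangle with $M$ rows embeds in the cylinder, so $\mu^{(M)}[w]\ge c/\ell$. Letting $M\to\infty$ and then $E\to\infty$ gives $s\mu_p\ge c/\ell$.

*Upper bound.* Tile the plane by squares of side $R=K\ell$. Call two adjacent squares *connected* if undeleted edges cross each square in both directions and cross their union lengthwise. Deleted edges have density $p$, so by duality and (P2) this fails with probability at most $CK^2e^{-cK}$.

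These events have a finite range of dependence. For a large absolute $K$ they therefore dominate independent bond percolation of density $3/4$ [21]. In that percolation, the origin is joined to $(k,0)$ by a path of at most $C_1k$ sites with probability bounded below as $k\to\infty$ [22].

On this event there is an undeleted path from a site $s_0$ in the square at the origin to a site $s_1$ in the square at $(kR,0)$. It stays within a connected set $\mathcal Q$ of at most $C_1k$ squares. If $\ell$ is bounded by an absolute constant, counting all edges in $\mathcal Q$ already gives $\mu_p\le C/\ell$. We may therefore assume that $\ell$ is large and $p\ge1/4$.

Erase the loops of this path at the level of open clusters. What remains is a chain of distinct clusters from $s_0$ to $s_1$, linked by regular edges in $\mathcal Q$. We show that a long chain of this kind is unlikely.

Fix $\mathcal Q$, $s_0$ and $s_1$, and give each regular edge the weight $2$. The argument leading to (S4) bounds the probability of such a chain with at least $h$ edges by
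$$2^{-h}\,\mathbb E(1+2q/p)^{Y_{\mathcal Q}+Cn^2}.\tag{S5}$$
Here $Y_{\mathcal Q}$ counts the $n$-important edges in $\mathcal Q$, and $Cn^2$ accounts for the edges near $s_0$ and $s_1$.

Take $n$ to be a power of $2$ between $\theta\ell/2$ and $\theta\ell$. Since $(1+2q/p)^9-1\le Cq$, a small absolute $\theta$ gives $\mathbb E(1+2q/p)^{9Y}\le2$ by Lemma 4. The boxes of a grid of spacing $n$ fall into nine families, within each of which the counts $Y$ are independent. Each square meets at most a constant number $g'$ of these boxes. By Hölder's inequality, (S5) is at most $C(p)\,2^{g'C_1k-h}$.

There are at most $C(p)\,32^{C_1k}$ choices of $\mathcal Q$, $s_0$ and $s_1$. For $h=(g'+6)C_1k$ the total probability therefore tends to zero.

Consequently, for the weights $0,1,E$ with $E\ge1$, the passage time from the origin to $(kR,0)$ is at most $Ck+4RE$ with probability bounded below. By (T1) the time constant is at most $C/R$, for every $E$. Letting $E\to\infty$ and using (T2) gives $\mu_p\le C/\ell$. ∎
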